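\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\KL}{KL}

\title{A uniform training length for smooth transformers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{68T07, 68Q32, 03C64, 32B20}

\begin{document}

\begin{abstract}
We prove that two transformers with analytic activations such as GELU or SiLU agree on all inputs once they agree up to a length that depends only on their architectures. For bounded weights and unscaled attention, the largest error over all lengths is at most a constant times the error up to that length. The depth is arbitrary, and the constants are not effective.
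\end{abstract}

\maketitle

\section{Introduction}

In \cite{Huang}, Huang et al.\ proved that an idealized learner, which fits a transformer to a suitable target on all inputs up to some length, also predicts longer inputs correctly once that length is large enough. Their work was motivated by experiments in which this \emph{length generalization} succeeds for some tasks and fails for others \cite{Anil,Zhou}. It gives no bound on the length needed.

The underlying mathematical problem is the following. Let $A_\theta$ be the function on finite sequences computed by a transformer with architecture $A$ and weights $\theta$. Is there a length $N$ such that, if $A_\theta$ and $A_{\theta'}$ are equal (or close) on the inputs of length at most $N$, then they are equal (or close) on all inputs? On what does $N$ have to depend?

Chen, Ma and Li \cite{CML} studied the exact question for classes of one- and two-layer programs in C-RASP, a discrete model of transformers. Their bounds grow with the size of the coefficients. For general C-RASP programs there is no computable bound \cite{Yang}. For real-valued outputs, Ahuja and Mansouri \cite{AM} obtained guarantees for restricted architectures, and approximate guarantees by covering arguments. Izzo, Nichani and Lee \cite{INL} proved explicit bounds for transformers with one or two layers and left greater depth open. In these approximate results the length depends on the size of the weights and on the required accuracy. To our knowledge it has remained open whether, for deep softmax transformers, one length can serve for all weights and all accuracies.

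We show that it can, provided the pointwise nonlinearities are analytic and satisfy a mild tameness condition. This covers GELU, SiLU and gated units, layer normalization, causal masks, rotary embeddings and linear position biases. There is an $N$, depending only on $A$, such that agreement up to length $N$ implies agreement everywhere, for arbitrary real weights. With the same $N$, and for the usual unscaled attention, every bounded set of weights has a constant $C$ with
\begin{equation}\label{eq:intro}
\sup_{x}\,|A_\theta(x)-A_{\theta'}(x)|\;\le\; C\sup_{\operatorname{length}(x)\le N}|A_\theta(x)-A_{\theta'}(x)| .
\end{equation}
The supremum on the left is over inputs of all lengths, and there is no additive error term. If the attention scores on inputs of length $n$ are multiplied by $\log n$, we lose a power of $\log n$. For ReLU activations no such $N$ exists, even with one layer. We do not obtain values for $N$ or $C$, and we do not know whether $N$ is computable from the architecture.

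The bounds of \cite{CML,INL} come from replacing a long input by a short one with similar behaviour. We argue in the space of weights instead. Every input defines analytic functions of $(\theta,\theta')$, and a Noetherian argument shows that finitely many of these generate all the others, locally at every point. Resolution of singularities turns this into an inequality whose constant involves only finitely many derivatives in the weights. These derivatives are bounded independently of the length, because attention takes averages.

The tools have a long history. Hilbert's basis theorem was used to produce finite test sets for words in \cite{AL}, and finite sets of identifying moments in \cite{BS}. Sontag \cite{Sontag} identified analytic systems by finitely many experiments. Our Lemma \ref{lem:noether} is a variant of finiteness theorems of Frisch \cite{Frisch} and Tougeron \cite{Tougeron}, and we prove it with the initial exponents used by Hironaka and by Bierstone and Milman \cite{BM}. Fran\c{c}oise and Yomdin \cite{FY} combined finite generation with bounds for division to study zeros of analytic families. What is new here is the conclusion for transformers, and in particular the uniformity of \eqref{eq:intro} in the length.

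\section{Transformers and test sets}

By \emph{definable} we mean definable, with real parameters, in the Pfaffian closure of the real field. This structure is o-minimal \cite{Speissegger}. We use two of its properties.
\begin{enumerate}
\item[(D1)] Semialgebraic functions, $\exp$, $\log$ and the Gaussian error function are definable. Sums, products, quotients, compositions and partial derivatives of definable functions are definable. So is the zero set of a definable function inside a definable set.
\item[(D2)] Every definable subset of $\R^P$ is a finite union of definable connected real analytic submanifolds. This follows from the analytic cell decomposition of Lion and Speissegger \cite{LS}.
\end{enumerate}
We call a map $\R^a\to\R^b$ \emph{tame} if it is definable and real analytic everywhere. Polynomials, $\tanh$, the logistic function, softplus, SiLU, GELU and softmax are tame. So are layer and RMS normalization, with the usual positive constant under the square root. We write $|\cdot|$ for the Euclidean norm.

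Let $\Sigma\subset\R^e$ be a nonempty bounded set of \emph{tokens}. It may be a finite vocabulary or a continuum. An \emph{input} of length $n\ge1$ is a sequence $x=(x_1,\dots,x_n)\in\Sigma^n$. An \emph{architecture} $A$ has a space $\R^P$ of \emph{weights} $\theta$ and a space $\R^Q$ of \emph{hyperparameters} $\kappa$. It is given by dimensions $d_0=e+e',d_1,\dots,d_L$ and by the following data, for $1\le\ell\le L$, $n\ge 1$ and $1\le i,j\le n$:
\begin{itemize}
\item tame maps $S_\ell$ and $\Phi_\ell$ from $\R^P\times\R^{d_{\ell-1}}\times\R^{d_{\ell-1}}$ to $\R$ and to $\R^{d_\ell}$, respectively;
\item nonempty \emph{masks} $J^\ell_{n,i}\subseteq\{1,\dots,n\}$;
\item \emph{position vectors} $p_{n,i}(\kappa)\in\R^{e'}$, \emph{biases} $b^\ell_{n,i,j}(\kappa)\in\R$ and \emph{scales} $\lambda^\ell_n(\kappa)\in\R$, each of which is a tame function of $\kappa$.
\end{itemize}
We assume nothing about how these data vary with $n,i,j$.

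On an input $x$ of length $n$ we start from the states $h^0_i=(x_i,p_{n,i}(\kappa))$. For $\ell=1,\dots,L$ and $j\in J^\ell_{n,i}$ we put
\begin{gather*}
s^\ell_{ij}=\lambda^\ell_n(\kappa)\,S_\ell(\theta,h^{\ell-1}_i,h^{\ell-1}_j)+b^\ell_{n,i,j}(\kappa),
\qquad
a^\ell_{ij}=\frac{\exp s^\ell_{ij}}{\sum_{j'\in J^\ell_{n,i}}\exp s^\ell_{ij'}},\\
h^\ell_i=\Phi_\ell\Big(\theta,\;h^{\ell-1}_i,\sum_{j\in J^\ell_{n,i}}a^\ell_{ij}h^{\ell-1}_j\Big).
\end{gather*}
The output is $A_{\theta,\kappa}(x)=h^L_n$. The denominators are positive, so for each fixed $x$ the output is a tame function of $(\theta,\kappa)$.

We call $\kappa$ \emph{admissible} if $\sup_{n,i}|p_{n,i}(\kappa)|<\infty$. When $\kappa$ is fixed we write $A_\theta$ for $A_{\theta,\kappa}$, and we put
\[
\Lambda_n=1+\max_\ell|\lambda^\ell_n(\kappa)| .
\]
When two architectures are compared, the maximum is over the layers of both.

\begin{example}\label{ex:standard}
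Standard transformers \cite{Vaswani} with tame activations. A layer whose map $\Phi_\ell$ ignores its last argument acts on each position separately. Such layers give the embedding, the normalizations, the feed-forward blocks and the output map. An attention block with $H$ heads becomes $H$ consecutive layers. Each keeps the current state and appends the result of one head, and a further layer combines the results with the residual stream. The causal mask is $J^\ell_{n,i}=\{1,\dots,i\}$, and sliding windows are similar.

For sinusoidal or rotary embeddings \cite{Su}, let $\kappa$ contain the real and imaginary parts of complex numbers $z_1,\dots,z_r$. Let $p_{n,i}$ list the real and imaginary parts of the powers $z_1^i,\dots,z_r^i$, and keep these coordinates in all states. The rotary score is a polynomial in the queries, the keys and the position vectors. The usual choice $|z_1|=\dots=|z_r|=1$ is admissible. Linear biases \cite{Press} are given by $b^\ell_{n,i,j}=-(i-j)\omega_\ell$, where the slope $\omega_\ell$ is another coordinate of $\kappa$. Usually $\lambda^\ell_n=1$. The choice $\lambda^\ell_n=\log n$ is also allowed.
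\end{example}

\begin{definition}
Let $A$ and $B$ be architectures with the same tokens and the same output dimension. A set $T$ of inputs is a \emph{test set} for $(A,B)$ if the following holds for all weights $\theta,\theta'$ and all hyperparameters $\kappa,\kappa'$: if $A_{\theta,\kappa}$ and $B_{\theta',\kappa'}$ agree on $T$, then they agree on every input.
\end{definition}

One may think of $B$ as a teacher and of $A$ as a student, possibly of a different size.

\section{Main theorem}

Let $\G$ be a finite set of functions on $\R^P$. We say that a function $f$ is \emph{dominated} by $\G$ if every point has a neighbourhood on which
\[
|f|\le c\max_{g\in\G}|g|
\]
for some constant $c$. The constant may depend on $f$ and on the point, and the maximum over the empty set is $0$. Our first lemma supplies the finiteness. It requires no bound on the complexity of the functions, and it holds on all of $\R^P$.

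\begin{lemma}\label{lem:noether}
Every set $\F$ of tame functions $\R^P\to\R$ has a finite subset $\G$ that dominates every $f\in\F$.
\end{lemma}

\begin{proof}
Say that $\G\subseteq\F$ \emph{generates at} $w\in\R^P$ if the germ at $w$ of every $f\in\F$ lies in the ideal generated by $\G$ in the ring $\mathcal O_w$ of real analytic germs. A finite set that generates at every point dominates every $f\in\F$. We prove that for each definable connected analytic submanifold $M\subseteq\R^P$, some finite $\G$ generates at all points of $M$. The case $M=\R^P$ gives the lemma. We use induction on $\dim M$.

Let $D$ be the ring of restrictions to $M$ of tame functions. It is a domain, because $M$ is a connected analytic manifold. For a tame function $f$ put
\[
\tau(f)=\sum_{\alpha\in\N^P}\frac{(\partial^\alpha f)|_M}{\alpha!}\,u^\alpha\in D[[u_1,\dots,u_P]] .
\]
Evaluating the coefficients at a point $w\in M$ is a ring homomorphism $D[[u]]\to\R[[u]]$. It sends $\tau(f)$ to the Taylor series of $f$ at $w$. Let $I$ be the ideal of $D[[u]]$ generated by $\tau(\F)$. If $I=0$, then all germs at points of $M$ vanish and we take $\G=\emptyset$. So assume $I\neq0$.

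Order $\N^P$ by total degree, and lexicographically within each degree. For a nonzero series $y$, let $\nu(y)$ be the least exponent occurring in $y$, and let $\lc(y)\in D$ be its coefficient. By Dickson's lemma there are nonzero $y_1,\dots,y_r\in I$ such that
\[
\nu(I\setminus\{0\})\subseteq\bigcup_{i=1}^r\big(\nu(y_i)+\N^P\big).
\]
Choose a finite $\G_0\subseteq\F$ such that all $y_i$ lie in the ideal generated by $\tau(\G_0)$. Put $c=\prod_i\lc(y_i)$, a nonzero element of $D$. We claim that $\G_0$ generates at each $w\in M$ with $c(w)\ne0$.

Fix $f\in\F$ and $k\in\N$, and start with $y=\tau(f)$. As long as $y$ has a term of degree less than $k$, write $\nu(y)=\nu(y_i)+\gamma$ and replace $y$ by
\[
\lc(y_i)\,y-\lc(y)\,u^\gamma y_i\in I .
\]
The new series is zero or has a larger least exponent. There are only finitely many exponents of degree less than $k$, so the process stops. We obtain
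\[
c'\,\tau(f)\in(y_1,\dots,y_r)+(u_1,\dots,u_P)^k,
\]
where $c'$ is a product of powers of the $\lc(y_i)$. Evaluate at $w$, where $c'(w)\neq0$. Modulo terms of degree at least $k$, the Taylor series of $f$ at $w$ is then a combination of the Taylor series of the elements of $\G_0$. We may truncate the coefficients of this combination to polynomials. Hence the germ of $f$ lies in $\G_0\mathcal O_w+\mathfrak m_w^k$, where $\mathfrak m_w$ is the maximal ideal. This holds for every $k$, and $\mathcal O_w$ is a Noetherian local ring. Krull's intersection theorem gives $f\in\G_0\mathcal O_w$, as claimed.

The remaining set $Z=\{w\in M: c(w)=0\}$ is definable and has empty interior in $M$. In particular it is empty if $\dim M=0$. By (D2) it is a finite union of definable connected analytic submanifolds, and these have dimension less than $\dim M$. The induction hypothesis gives a finite subset of $\F$ for each of them. We let $\G$ be the union of these subsets and $\G_0$.
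\end{proof}

Domination alone gives a constant that may vary arbitrarily with $f$. The next lemma controls it by finitely many derivatives of $f$. We write
\[
\|f\|_{m,R}=\max_{|\alpha|\le m}\ \sup_{|w|\le R}|\partial^\alpha f(w)| ,
\]
where $|\alpha|$ is the total degree of the multi-index $\alpha$.

\begin{lemma}\label{lem:division}
Let $\G$ be a finite set of analytic functions on $\R^P$ and let $R>0$. There are $C$ and $m$ such that every analytic function $f$ on $\R^P$ dominated by $\G$ satisfies
\[
|f(w)|\le C\,\|f\|_{m,R+1}\,\max_{g\in\G}|g(w)|\qquad\text{for all } |w|\le R .
\]
\end{lemma}

\begin{proof}
Put $G=\sum_{g\in\G}g^2$. If $G=0$, then $f=0$. Otherwise the zero set of $G$ is nowhere dense. By compactness it suffices to prove the inequality on a neighbourhood of each point $w_0$ with $|w_0|\le R$, where neither the neighbourhood nor the constants depend on $f$.

We use Hironaka's resolution theorem \cite{Hironaka} in the form stated in \cite{Atiyah}. It provides an open neighbourhood $U$ of $w_0$, a real analytic manifold $X$ and a proper analytic map $\pi:X\to U$ with two properties. First, $\pi$ is an isomorphism over $U\setminus G^{-1}(0)$. Second, each point of $X$ is the origin of analytic coordinates $u_1,\dots,u_P$ in which $G\circ\pi$ is a monomial times a nowhere vanishing analytic function.

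We may shrink $U$ so that it lies in the ball of radius $R+1$. The image of $\pi$ is closed and dense in $U$, so $\pi$ is surjective. Let $K\subset U$ be a compact neighbourhood of $w_0$. The compact set $\pi^{-1}(K)$ is covered by finitely many closed cubes, each centred at the origin of one of the above charts and contained in it. It is enough to prove the inequality at the points $\pi(u)$ with $u$ in one such cube $E$.

Since $G\ge0$, the monomial has the form $u^{2\beta}$ with $\beta\in\N^P$. Thus there are constants $c_1,c_2>0$ such that
\begin{equation}\label{eq:monomial}
c_1|u^\beta|\le\max_{g\in\G}|g(\pi(u))|\le c_2|u^\beta|\qquad(u\in E).
\end{equation}
Let $F=f\circ\pi$. By domination and \eqref{eq:monomial}, we have $F=O(|u^\beta|)$ locally on $E$. Restricting to lines parallel to the $j$-th axis, we get
\begin{equation}\label{eq:vanish}
\partial_j^kF=0\quad\text{on }E\cap\{u_j=0\},\qquad 0\le k<\beta_j .
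\end{equation}
These identities may be differentiated in the variables other than $u_j$. So \eqref{eq:vanish} also holds with $F$ replaced by $F_j=\partial_1^{\beta_1}\cdots\partial_{j-1}^{\beta_{j-1}}F$. Taylor's formula in the variable $u_j$ now bounds $|F_j(u)|$ by $|u_j|^{\beta_j}$ times the supremum of $|F_{j+1}|$ over the points of $E$ that differ from $u$ only in the $j$-th coordinate. Using this for $j=1,\dots,P$ in turn gives
\[
|F(u)|\le|u^\beta|\,\sup_E|\partial^\beta F|\qquad(u\in E).
\]
By the chain rule, $\sup_E|\partial^\beta F|\le c_3\|f\|_{|\beta|,R+1}$, where $c_3$ depends only on $\pi$, $E$ and $\beta$. The lower bound in \eqref{eq:monomial} completes the proof.
\end{proof}

It remains to bound the derivatives of a transformer with respect to its weights. This is the only step that uses the particular form of attention.

\begin{lemma}\label{lem:derivatives}
Fix an architecture, an admissible $\kappa$, a radius $R>0$ and $m\in\N$. There is a constant $C$ such that
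\[
|\partial_\theta^\alpha h^\ell_i|\le C\Lambda_n^{\ell|\alpha|}
\]
for all $n$, all inputs of length $n$, all $i\le n$, $0\le \ell\le L$, $|\theta|\le R$ and $0\le|\alpha|\le m$.
\end{lemma}

\begin{proof}
All derivatives below are in $\theta$ and have order at most $m$. The implied constants do not depend on $n$, the input, the positions or $\theta$.

We use the following consequence of the chain rule. Let $\rho\ge1$, and suppose that a vector $v(\theta)$ of fixed dimension satisfies $\partial^\alpha v=O(\rho^{|\alpha|})$ for all $\alpha$, including $\alpha=0$. Then $\Psi(\theta,v(\theta))$ satisfies the same estimates for every fixed smooth map $\Psi$. Indeed, the derivatives of $\Psi$ are evaluated on a fixed compact set.

We argue by induction on $\ell$. The states $h^0_i$ are bounded and do not depend on $\theta$. Assume the claim for $\ell-1$, put $\rho=\Lambda_n^{\ell-1}$ and $\sigma=\Lambda_n^\ell$, and omit the superscript $\ell$ on $s$ and $a$. The bias does not depend on $\theta$. Hence
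\[
\partial^\alpha s_{ij}=O(\Lambda_n\rho^{|\alpha|})=O(\sigma^{|\alpha|})\qquad\text{for }|\alpha|\ge1 .
\]
We claim that
\begin{equation}\label{eq:attention}
\partial^\alpha a_{ij}=O\big(a_{ij}\,\sigma^{|\alpha|}\big).
\end{equation}
This is clear for $\alpha=0$. For a first order derivative $\partial$ we have
\[
\partial a_{ij}=a_{ij}\Big(\partial s_{ij}-\sum_{j'}a_{ij'}\,\partial s_{ij'}\Big).
\]
Suppose that \eqref{eq:attention} holds up to order $k<m$. By the Leibniz rule and $\sum_{j'}a_{ij'}=1$, every derivative of order $k'\le k$ of the bracket is $O(\sigma^{k'+1})$. The Leibniz rule applied to the product then gives \eqref{eq:attention} in order $k+1$.

By \eqref{eq:attention} and the induction hypothesis,
\[
\partial^\alpha\sum_ja_{ij}h^{\ell-1}_j=\sum_jO\big(a_{ij}\,\sigma^{|\alpha|}\big)=O(\sigma^{|\alpha|}).
\]
The number of summands has disappeared from the estimate. Applying the chain rule to $\Phi_\ell$ gives $\partial^\alpha h^\ell_i=O(\sigma^{|\alpha|})$.
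\end{proof}

We can now prove that finitely many inputs control all the others.

\begin{theorem}\label{thm:main}
Let $A$ and $B$ be architectures with the same tokens and the same output dimension. There is a finite set $T$ of inputs, depending only on $A$ and $B$, with the following properties.
\begin{enumerate}
\item[(i)] $T$ is a test set for $(A,B)$.
\item[(ii)] For all admissible $\kappa,\kappa'$ and all $R>0$ there are constants $C$ and $k$ such that
\[
|A_{\theta,\kappa}(x)-B_{\theta',\kappa'}(x)|\le C\Lambda_n^k\,\max_{t\in T}|A_{\theta,\kappa}(t)-B_{\theta',\kappa'}(t)|
\]
for all $|\theta|,|\theta'|\le R$, all $n$ and all inputs $x$ of length $n$.
\end{enumerate}
In particular, if the scales are bounded, then the factor in \textup{(ii)} can be taken independent of $n$.
\end{theorem}

\begin{proof}
Let $\F$ be the set of all coordinates of the maps
\[
(\theta,\theta',\kappa,\kappa')\mapsto A_{\theta,\kappa}(x)-B_{\theta',\kappa'}(x),
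\]
as $x$ runs over all inputs. These functions are tame. By Lemma \ref{lem:noether} they are all dominated by one finite subset $\G\subseteq\F$. For each element of $\G$ choose an input from which it arises, and let $T$ be the set of these inputs.

If the two networks agree on $T$, then all elements of $\G$ vanish at $(\theta,\theta',\kappa,\kappa')$. By domination all elements of $\F$ vanish there. This proves (i).

For (ii), fix $\kappa,\kappa'$ and restrict all functions to the corresponding affine subspace, with coordinates $(\theta,\theta')$. The restrictions are analytic, and domination is preserved. Apply Lemma \ref{lem:division} to the restriction of $\G$, with radius $2R$. We get constants $C_1$ and $m$ that do not depend on $f\in\F$. If $f$ arises from an input of length $n$, then Lemma \ref{lem:derivatives}, applied to $A$ and to $B$, gives
\[
\|f\|_{m,2R+1}\le C_2\Lambda_n^{Lm},
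\]
where $L$ is the larger of the two depths. Combining the two bounds for each output coordinate proves (ii) with $k=Lm$.
\end{proof}

Since $T$ does not depend on the hyperparameters, it does not depend on the rotary frequencies or on the slopes of the biases. For standard transformers the length therefore depends only on the size.

\begin{corollary}
Fix a finite list of tame activations and the positive constant used in normalization. For every $s$ there is a length $N(s)$ with the following property. Consider two transformers as in Example \ref{ex:standard} over the same finite vocabulary, with arbitrary real weights, frequencies and slopes. Suppose that the vocabulary size, depths, widths, numbers of heads and sizes of any sliding windows are at most $s$. If they agree on all inputs of length at most $N(s)$, then they agree on all inputs.
\end{corollary}

\begin{proof}
Encode the vocabulary by standard basis vectors. There are then finitely many pairs of architectures to consider. Take the greatest length of an input in any of the sets $T$ given by Theorem \ref{thm:main}.
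\end{proof}

In the next two corollaries we fix admissible hyperparameters with bounded scales. We also fix $R$ and assume that all weight vectors have norm at most $R$. The constants $C$ depend on these choices, but the lengths $N$ depend only on the architectures. The first corollary shows that the target need not be a transformer exactly.

\begin{corollary}
There are $N$ and $C$ such that the following holds for all $\delta,\varepsilon\ge0$. Let $\varphi$ be a function on inputs with $\sup_x|\varphi(x)-B_{\theta'}(x)|\le\varepsilon$ for some $\theta'$. If $|A_\theta(x)-\varphi(x)|\le\delta$ for all inputs of length at most $N$, then
\[
|A_\theta(x)-\varphi(x)|\le C(\delta+\varepsilon)\quad\text{for all inputs }x .
\]
\end{corollary}

\begin{proof}
Let $N$ bound the lengths of the inputs in $T$. On $T$ we have $|A_\theta-B_{\theta'}|\le\delta+\varepsilon$. Apply Theorem \ref{thm:main}(ii) and the triangle inequality.
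\end{proof}

Next let $\Sigma$ be finite. Call $A$ a \emph{language model} if its last map $\Phi_L$ takes values in the strictly positive probability vectors on $\Sigma$, as a softmax does. Draw the first token uniformly, and each further token from $A_\theta(x)$, where $x$ is the sequence drawn so far. This defines a distribution $q^n_\theta$ on $\Sigma^n$. We write $\KL$ for the Kullback--Leibler divergence.

\begin{corollary}
For every language model $A$ there are $N$ and $C$ such that the following statements hold.
\begin{enumerate}
\item[(i)] $\KL(q^n_{\theta'}\|q^n_\theta)\le Cn\,\KL(q^N_{\theta'}\|q^N_\theta)$ for all $n$, $\theta$ and $\theta'$.
\item[(ii)] Let $\hat\theta$ maximize, over $|\theta|\le R$, the likelihood of $r$ independent samples from $q^N_{\theta'}$. Then
\[
\mathbb E\,\sup_x\KL\big(A_{\theta'}(x)\,\|\,A_{\hat\theta}(x)\big)\le C/r,
\]
where $x$ runs over the inputs of all lengths.
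\end{enumerate}
\end{corollary}

\begin{proof}
Take $T$ for the pair $(A,A)$, and let $N$ exceed the length of every input in $T$. By Lemma \ref{lem:derivatives} the arguments of $\Phi_L$ stay in a compact set. So all next-token probabilities are at least some $\gamma>0$, and necessarily $\gamma\le1/|\Sigma|$.

For $t\in T$, each coordinate of $A_\theta(t)$ is a conditional probability under $q^N_\theta$, given an event of probability at least $\gamma^N$. Hence $|A_\theta(t)-A_{\theta'}(t)|\le C_1\|q^N_\theta-q^N_{\theta'}\|_1$. Recall that
\[
\KL(p\|q)\le\chi^2(p,q)=\sum_a(p_a-q_a)^2/q_a .
\]
Together with the lower bound $\gamma$ and Theorem \ref{thm:main}(ii), this gives
\begin{equation}\label{eq:kl}
\sup_x\KL\big(A_{\theta'}(x)\,\|\,A_\theta(x)\big)\le C_2\|q^N_\theta-q^N_{\theta'}\|_1^2 .
\end{equation}
Statement (i) follows from the chain rule for $\KL$ and Pinsker's inequality $\|p-q\|_1^2\le2\KL(p\|q)$.

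For (ii), let $\hat q$ be the empirical distribution of the samples. By the choice of $\hat\theta$ we have $\KL(\hat q\|q^N_{\hat\theta})\le\KL(\hat q\|q^N_{\theta'})$. The triangle inequality and Pinsker's inequality give
\[
\|q^N_{\hat\theta}-q^N_{\theta'}\|_1^2\le8\KL(\hat q\|q^N_{\theta'})\le8\chi^2(\hat q,q^N_{\theta'}).
\]
The expectation of the right side is $8(|\Sigma|^N-1)/r$. Now use \eqref{eq:kl}.
\end{proof}

The following one-layer examples show that the restrictions in Theorem \ref{thm:main} are needed.

\begin{example}
Let $\Sigma=\{0,1\}$ and let $\mu$ be the mean of the input, which uniform attention computes. On inputs of length at most $N$ we have $\mu=0$ or $\mu\ge1/N$.

(a) \emph{ReLU activations.} Write $y_+=\max(y,0)$ and let
\[
A_\theta(x)=\mu_+-2(\mu-\theta)_++(\mu-2\theta)_+ .
\]
Then $A_0=0$. For $\theta=1/(2N)$, the function $A_\theta$ vanishes on all inputs of length at most $N$, but not on an input with $\mu=1/(2N)$. So there is no finite test set, even for weights in $[0,1]$.

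(b) \emph{Thresholded outputs.} Accept $x$ if $\mu(\mu-\theta)\ge0$. The weights $\theta=0$ and $\theta=1/N$ accept the same inputs up to length $N$, but define different languages. So it matters that we compare real outputs, such as logits, and not only decisions. For this reason our theorem does not conflict with the negative results on language recognition in \cite{Yang}.

(c) \emph{The constant $C$ depends on $R$.} Let $A_\theta(x)=\theta\mu\,e^{-\theta\mu}$, so that $A_0=0$. As the integer $\theta$ tends to infinity, $A_\theta$ tends to $0$ on every fixed input. Yet it takes the value $1/e$ on an input with $\mu=1/\theta$.

(d) \emph{The factor $\Lambda_n^k$ cannot be omitted.} Use the scores $\theta x_j\log n$ and output the attention average of the tokens. On the input $(1,0,\dots,0)$ of length $n$ the output is $n^\theta/(n^\theta+n-1)$. Its derivative at $\theta=1$ is asymptotic to $\frac14\log n$. The inequality of Theorem \ref{thm:main}(ii) with $k=0$ would bound this derivative independently of $n$.
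\end{example}

The proof of Theorem \ref{thm:main}(i) uses only that the output on each fixed input is a tame function of finitely many parameters. It therefore also gives finite test sets for recurrent networks, state space models and graph neural networks that are built from finitely many tame maps. For weighted automata, which are the linear recurrent case, an explicit length is classical \cite{BR}. Finding one for deep transformers remains open.

\end{document}
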